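\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\dd}{\mathrm d}
\newcommand{\B}{\mathcal B}
\newcommand{\Ch}{\mathcal C}
\newcommand{\Hc}{\mathcal H}
\newcommand{\G}{\mathcal G^\perp}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\Res}{Res}

\title[Poincar\'e series of orthogeodesics at the origin]{The leading term at the origin of the Poincar\'e series of orthogeodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Poincar\'e series of the orthogeodesics of a negatively curved surface with totally geodesic boundary is known to vanish at the origin. We prove that this zero is always simple, compute the derivative, and obtain optimal bounds for it. We also continue the series meromorphically in every dimension, and show that it need not vanish in dimension three: for a hyperbolic $3$-manifold with connected boundary, its value at zero is the Euler characteristic of the boundary.
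\end{abstract}

\maketitle

\section{Introduction}

Consider a compact, connected, oriented Riemannian manifold $(\Sigma,g)$ of dimension $n\geq2$, with negative sectional curvature and nonempty totally geodesic boundary. Write $\G$ for the set of oriented geodesic arcs meeting $\partial\Sigma$ orthogonally at both ends. Given a locally constant function $a:\partial\Sigma\to\R$, let $a_-(\gamma)$ and $a_+(\gamma)$ be its values at the initial and final points of an arc $\gamma$. For $\Re s$ large, put
\[
\eta_a(s)=\sum_{\gamma\in\G}a_-(\gamma)a_+(\gamma)e^{-s\ell(\gamma)},\qquad \eta=\eta_1 .
\]
For $n=2$, Chaubet \cite[Theorem 1]{Ch} proved that $\eta$ continues meromorphically to $\C$ and that $\eta(0)=0$. We determine the order of this zero and the leading coefficient.

Let $n=2$ and let $\mathbf t$ be the positive unit tangent vector of $\partial\Sigma$. A \emph{chord} is a unit speed geodesic arc $\gamma:[0,\ell]\to\Sigma$ which joins two boundary points and is transverse to the boundary. The set $\Ch$ of chords carries the Liouville measure $\mu=\dd p\,\dd y$, of mass $2\ell(\partial\Sigma)$, where $y$ is the arc length coordinate of $\gamma(0)$ and $p=\langle\gamma'(0),\mathbf t\rangle$. Define functions on $\Ch$ by
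\[
\epsilon_-=\sgn\langle\gamma'(0),\mathbf t\rangle,\qquad \epsilon_+=\sgn\langle\gamma'(\ell),\mathbf t\rangle,\qquad \phi_a=\tfrac12(a_-\epsilon_-+a_+\epsilon_+).
\]
Let $\Hc\subset L^2(\Ch,\mu)$ be the space of functions $I_c(\gamma)=\int_\gamma c$, where $c$ is a closed real $1$-form with compact support in the interior of $\Sigma$. It is isomorphic to $H^1(\Sigma,\partial\Sigma;\R)$.

\begin{theo}\label{thm:main}
If $n=2$ and $a\neq0$, then $\eta_a$ has a simple zero at $s=0$. More precisely,
\begin{equation}\label{eq:main}
\eta_a'(0)=-\int_{\partial\Sigma}a^2+\frac12\dist_{L^2(\mu)}(\phi_a,\Hc)^2,
\end{equation}
and $-\int_{\partial\Sigma}a^2<\eta_a'(0)<0$.
\end{theo}

Thus the ratio $q(\Sigma)=-\eta'(0)/\ell(\partial\Sigma)$ always lies in $(0,1)$. These bounds cannot be improved.

\begin{theo}\label{thm:sharp}
Among negatively curved surfaces, $\inf q=0$ and $\sup q=1$. For a hyperbolic surface one has
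\begin{equation}\label{eq:hyp}
\eta'(0)=2\sum_{\gamma\in\G}\log\bigl(1-e^{-\ell(\gamma)}\bigr)
\end{equation}
and $1/2<q(\Sigma)<1$. Among hyperbolic surfaces, $\inf q=1/2$ and $\sup q=1$.
\end{theo}

We next turn to higher dimensions. If $\Sigma$ is a hyperbolic $3$-manifold, let $\mathbf B$ be the symmetric operator on locally constant functions defined by
\[
\langle\mathbf Ba,a\rangle_{L^2(\partial\Sigma)}=2\pi\sum_{\gamma\in\G}a_-(\gamma)a_+(\gamma)\bigl(\coth\ell(\gamma)-1\bigr).
\]
Basmajian's identity \cite{Ba} says that the sum converges and that $\mathbf B1=1$. In particular $\mathbf B=\mathrm{Id}$ if $\partial\Sigma$ is connected.

\begin{theo}\label{thm:dim}
\textup{(i)} In every dimension, $\eta_a$ continues meromorphically to $\C$.

\textup{(ii)} Let $\Sigma$ be a hyperbolic $3$-manifold for which $\mathbf B$ is invertible, for instance one with connected boundary. Then $\eta_a$ is holomorphic at $0$ and $\eta_a(0)=-\frac1{4\pi}\langle(\mathbf B+\mathbf B^{-1})a,a\rangle$. In particular
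\[
\eta(0)=\chi(\partial\Sigma)<0.
\]
\end{theo}

Such manifolds exist (see \cite{KM}), so the vanishing theorem of \cite{Ch} does not extend to dimension three. The formula $\eta(0)=\chi(\partial\Sigma)$ is also true for $n=2$. We do not decide whether it holds for singular $\mathbf B$, in variable curvature for $n=3$, or for $n\geq4$. The resonant states at zero are much less understood in dimension $n\geq3$, see \cite{CDDP,HT}.

Special values of Poincar\'e series in variable curvature were first obtained by Dang and Rivi\`ere \cite{DR}, for closed surfaces. Both \cite{DR} and \cite{Ch} compute the value at zero. We know of no earlier result on the order of the zero of $\eta$, even in constant curvature. Related meromorphic continuations are proved in \cite{GM} for geometrically finite hyperbolic groups and in \cite{GLW} for Anosov subgroups. For hyperbolic surfaces, \eqref{eq:hyp} is a companion of Basmajian's identity
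\begin{equation}\label{eq:bas}
\ell(\partial\Sigma)=2\sum_{\gamma\in\G}\log\coth(\ell(\gamma)/2).
\end{equation}
In variable curvature, Theorem \ref{thm:main} bounds the boundary length from below in terms of the orthospectrum. A different bound of this kind, involving the volume entropy, is given in \cite{BF}.

As in \cite{DR,Ch}, we express $\eta_a$ through the resolvent of the geodesic flow, using the work of Dyatlov--Guillarmou \cite{DG} and Hadfield \cite{Ha}. Theorem \ref{thm:dim}(i) is an adaptation of that method. The new step for Theorem \ref{thm:main} is a double integration by parts. It reduces $\eta_a'(0)$ to a convergent integral over chords plus a residue, and we identify the residue with an orthogonal projection onto $\Hc$. The integral is a flux across the set of normal vectors, so \eqref{eq:main} is akin to the action--flux formula of MacKay, Meiss and Percival \cite{MMP} for twist maps. Theorem \ref{thm:dim}(ii) is proved with the Laplacian instead.

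\section{Geometric and dynamical background}

\subsection{The scattering map}\label{ss:scat}
Extend $g$ slightly beyond $\partial\Sigma$. Let $r$ be the signed distance to $\partial\Sigma$, positive outside, and let $\Sigma_t=\{r\leq t\}$. Fix $\delta>0$ so small that $\Sigma_{2\delta}$ is negatively curved. By the Riccati equation, $\partial\Sigma_t$ is strictly convex for $0<t\leq2\delta$. Hence a geodesic which leaves $\Sigma$ goes on to leave $\Sigma_{2\delta}$. We extend $a$ to a locally constant function on the collar.

On $M=S\Sigma_{2\delta}$ we have the geodesic flow $\varphi_t$, its generator $X$ and the Liouville form $\alpha$. We orient $M$ by $\alpha\wedge(\dd\alpha)^{n-1}$. Let $A_-$ and $A_+$ be the sets of unit vectors over $\partial\Sigma_\delta$ pointing strictly inwards and strictly outwards. Each is identified with the open unit ball bundle of $T^*\partial\Sigma_\delta$, and $\lambda=\alpha|_{A_\pm}$ is the tautological form. Put $\omega=\dd\lambda$ and orient $A_\pm$ by $\omega^{n-1}$. The zero section $\Lambda_\pm\subset A_\pm$ is oriented like $\partial\Sigma$.

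Let $\tau:A_-\to(0,\infty]$ be the exit time from $\Sigma_\delta$, a continuous function. On $D=\{\tau<\infty\}$ the scattering map $\sigma(z)=\varphi_{\tau(z)}(z)\in A_+$ is smooth. Since the flow preserves $\alpha$,
\begin{equation}\label{eq:gen}
\sigma^*\lambda-\lambda=\dd\tau .
\end{equation}
As long as $z$ and $\sigma(z)$ stay in compact subsets of $A_-$ and $A_+$, we have $|\dd\sigma|+|\dd\tau|\leq Ce^{C\tau}$. The points of $\Lambda_-\cap\sigma^{-1}(\Lambda_+)$ correspond to the arcs $\gamma\in\G$, with $\tau=\ell(\gamma)+2\delta$.

\subsection{Jacobi fields}\label{ss:jac}
Vectors $W\in\ker\alpha$ correspond to normal Jacobi fields $J$. Through $W\mapsto\iota_W\dd\alpha$, so do the covectors annihilating $X$. These identifications commute with the flow. Since the curvature is negative,
\begin{equation}\label{eq:mono}
t\mapsto\langle J(t),J'(t)\rangle\quad\text{is strictly increasing if }J\neq0.
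\end{equation}
Because $\partial\Sigma$ is totally geodesic, $T\Lambda_\pm$ corresponds to the fields such that $J'=0$ at the time when the geodesic crosses $\partial\Sigma$. This space is Lagrangian, so it also describes the conormal bundle of $\bigcup_t\varphi_t(\Lambda_\pm)$. By \eqref{eq:mono}, the derivative of a nonzero field of this kind vanishes at no other time, and the field does not tend to $0$ in either time direction.

\subsection{The resolvent}\label{ss:res}
Let $\Gamma_\pm$ be the set of points whose orbit stays in $M$ for all times $t$ with $\mp t\geq0$. On forms annihilated by $\iota_X$ and compactly supported in the interior $M^\circ$, set
\[
R(s)=\int_0^\infty e^{-st}\varphi_{-t}^*\,\dd t,\qquad\Re s\gg1.
\]
We use the following known results.

\smallskip
(R1) \cite[Theorem 1]{DG} $R(s)$ continues meromorphically to $\C$, with values in currents on $M^\circ$.

(R2) \cite[Lemma 4.5]{DG}, see also \cite[\S2.5, \S3.2]{Ch}. Locally uniformly in $s$ away from the poles, $\WF'(R(s))$ is contained in the union of three sets: the diagonal, the graph of the lifted flow for positive times on covectors annihilating $X$, and $E_+^*\times E_-^*$. Here $E_\pm^*$ are bundles over $\Gamma_\pm$ which meet only along the zero section. The Jacobi fields in $E^*_\pm$ tend to $0$ as $t\to\mp\infty$.

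(R3) \cite[Theorem 2]{DG} If $0$ is a simple pole, the residue $\Pi$ has finite rank and $\Pi^2=\Pi$. Its range is the space of \emph{resonant states}: currents $u$ with $\iota_Xu=0$, $\mathcal L_Xu=0$, $\supp u\subset\Gamma_+$ and $\WF(u)\subset E_+^*$. The range of its transpose is the space of \emph{coresonant states}, defined in the same way with $\Gamma_-$ and $E_-^*$.

(R4) \cite[Proposition 2.4]{Gu} The set of points which stay in $M$ during a time $T$ has volume $O(e^{-cT})$ for some $c>0$. Hence the Liouville measure of $\{\tau>T\}$ is $O(e^{-cT})$ too, and $R(s)$ has no pole at $0$ on functions.

(R5) \cite{Ha} If $n=2$, then on $1$-forms $0$ is a simple pole of $R(s)$, and the space of resonant states has dimension $1-\chi(\Sigma)$. This requires $\chi(\Sigma)<0$, which holds by Gauss--Bonnet.

\section{Poincar\'e series as boundary pairings}

\subsection{The pairing}
Let $w$ and $w'$ be compactly supported smooth forms on $A_-$ and $A_+$, with degrees adding up to $2n-2$. For $\Re s\gg1$ set
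\[
\B_s(w,w')=\int_De^{-s\tau}\,w\wedge\sigma^*w' .
\]
A compactly supported current on $A_\pm$ is called \emph{admissible} if its wavefront set lies in $N^*\Lambda_\pm$. Smooth forms \emph{approximate} it if they are supported in a fixed compact set and converge to it in $\mathcal D'_{N^*\Lambda_\pm}$. Such approximations exist by \cite[Theorem 8.2.3]{Ho}.

\begin{prop}\label{prop:pair}
The pairing $\B_s$ extends to admissible currents, and is meromorphic in $s\in\C$. Under approximation it converges locally uniformly away from the poles of $R(s)$. If $\deg w=k$ and $\deg w'=2n-3-k$, then
\begin{equation}\label{eq:stokes}
\B_s(\dd w+s\lambda\wedge w,\,w')=(-1)^{k+1}\B_s(w,\,\dd w'-s\lambda\wedge w').
\end{equation}
\end{prop}

\begin{proof}
Take two short, disjoint flow boxes in $M^\circ\setminus S\Sigma$ around the supports of $w$ and $w'$. They have coordinates $(t,z)\mapsto\varphi_t(z)$, in which $\alpha=\dd t+\lambda$. Let $\vartheta(t)$ be a bump function of integral $1$ supported near $0$, and set
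\[
\tilde w=e^{-st}\vartheta(t)w,\qquad\tilde w'=e^{st}\vartheta(t)w'.
\]
For smooth forms and $\Re s\gg1$, we have $R(s)\tilde w=e^{-st}\sigma_*(e^{-s\tau}w)$ in the second box. Therefore
\begin{equation}\label{eq:BR}
\B_s(w,w')=\int_M\alpha\wedge R(s)\tilde w\wedge\tilde w' .
\end{equation}

For admissible currents, $\WF(\tilde w)$ and $\WF(\tilde w')$ are conormal to the flow-outs of $\Lambda_-$ and $\Lambda_+$. By \S\ref{ss:jac}, the first set avoids $E_-^*$, the second avoids $E_+^*$, and the lifted flow takes no covector of the first into the second. The supports are disjoint. So by (R2) and \cite[Theorem 8.2.10]{Ho}, the kernel of $R(s)$ can be paired with $\tilde w'\otimes\tilde w$, continuously under approximation and locally uniformly in $s$. Together with (R1), this gives the first two claims.

For smooth forms and $\Re s\gg1$, the integral over $D$ of $\dd(e^{-s\tau}w\wedge\sigma^*w')$ vanishes. Indeed, a cutoff at $\tau\approx T$ makes the support compact in $D$, at the cost of an error $O(e^{(C-\Re s)T})$. Expanding with \eqref{eq:gen} gives \eqref{eq:stokes}. The general case follows by analytic continuation and approximation.
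\end{proof}

\subsection{A formula for the series}
The next statement is the analogue in all dimensions of the pairing formula of \cite[\S3.2]{Ch}. With Proposition \ref{prop:pair}, it proves Theorem \ref{thm:dim}(i).

\begin{prop}\label{prop:eta}
There is a sign $\kappa_n$, with $\kappa_2=-1$, such that for $\Re s\gg1$
\[
\B_s(a[\Lambda_-],a[\Lambda_+])=\kappa_ne^{-2\delta s}\eta_a(s).
\]
\end{prop}

\begin{proof}
\emph{Smoothing.} Choose functions $h_1,\dots,h_m$ on $\partial\Sigma_\delta$ whose differentials span every cotangent space. For small $b\in\R^m$, put $h_b=\sum b_ih_i$ and let $\Lambda^b_\pm\subset A_\pm$ be the graph of $\dd h_b$. Let $\psi\geq0$ be a bump function of integral $1$ on $\R^m$, and set
\[
w_\pm^\eps=\int\psi(b)\,a[\Lambda_\pm^{\eps b}]\,\dd b.
\]
These forms are smooth, because $(b,x)\mapsto(x,\eps\,\dd h_b(x))$ is a submersion. They are averages of images of $a[\Lambda_\pm]$ under diffeomorphisms tending to the identity, so they approximate $a[\Lambda_\pm]$ as $\eps\to0$.

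\emph{Transversality.} Fix $t_1>\delta$ with $2t_1<\min_{\Lambda_-}\tau$. By \eqref{eq:mono}, the nonzero vectors tangent to $\Lambda_-$ satisfy $\langle J,J'\rangle>0$ at time $t_1$. By compactness, for small $b$ the same holds for the vectors tangent to $\Lambda_-^b$, projected to $\ker\alpha$ along $X$; moreover $\tau>2t_1$ on $\Lambda_-^b$. In the same way, the vectors tangent to $\Lambda_+^{b'}$ satisfy $\langle J,J'\rangle<0$ at time $t_1$ before the exit. By \eqref{eq:mono}, the intersection $Z_{b,b'}=\Lambda_-^b\cap\sigma^{-1}(\Lambda_+^{b'})$ is therefore transverse for all small $b,b'$.

Follow a point of $Z_{tb,tb'}$ as $t$ varies in $[0,1]$, and call $x_\mp$ the endpoints of its geodesic. By \eqref{eq:gen},
\[
\frac{\dd}{\dd t}\bigl(\tau+th_b(x_-)-th_{b'}(x_+)\bigr)=h_b(x_-)-h_{b'}(x_+).
\]
Thus $\tau$ stays bounded, and the point persists on all of $[0,1]$. We obtain a bijection $Z_{0,0}\to Z_{b,b'}$ which preserves the intersection signs and $a_\pm$, and changes $\tau$ by at most $C(|b|+|b'|)$.

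\emph{Signs.} Up to a factor depending only on $n$, the sign at $\gamma\in\G$ is that of the determinant of the map $J(0)\mapsto J'(\ell(\gamma))$. Here $J$ ranges over the normal Jacobi fields along $\gamma$ with $J'(0)=0$, written in a parallel frame. The map $J(0)\mapsto J'(t)$ is invertible for all $t>0$ by \eqref{eq:mono}. Its derivative at $t=0$ is positive definite, so its determinant is positive. Hence all the signs have a common value $\kappa_n$.

If $n=2$, use coordinates $(y,p)$ on $A_\pm$ with $\lambda=p\,\dd y$, where $y$ is the oriented arc length. Then $\omega=\dd p\wedge\dd y$ and we may take $[\Lambda_\pm]=\delta_0(p)\dd p$. So $\kappa_2$ is the sign of $\partial_y(p\circ\sigma)$. Parallel transport along $\gamma$ sends $\mathbf t$ to $-\mathbf t$, and thus $\kappa_2=-1$.

\emph{Conclusion.} By the change of variables formula, $\B_s(w_-^\eps,w_+^\eps)$ is the average, with weight $\psi(b)\psi(b')$, of $\kappa_n\sum_{Z_{\eps b,\eps b'}}a_-a_+e^{-s\tau}$. For $\Re s\gg1$, this tends to $\kappa_ne^{-2\delta s}\eta_a(s)$ by dominated convergence.
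\end{proof}

\section{Derivative of the Poincar\'e series at the origin}

In this section $n=2$. We keep the coordinates $(y,p)$ on $A_\pm$, and write $\mu$ for the measure $|\omega|$. Up to null sets, $(\Ch,\mu)$ is identified with the part of $A_-$ whose geodesics enter $\Sigma$, and through $\sigma$ with a part of $A_+$. We extend the functions $I_c$ by zero to $A_\pm$. They lie in $L^2$ by (R4).

If $I_c=0$, then $c$ has zero integral over every orthogeodesic. These arcs generate $H_1(\Sigma,\partial\Sigma)$, so the class of $c$ vanishes. Thus $\dim\Hc=1-\chi(\Sigma)$. We fix forms $c_j$ such that the functions $I_j=I_{c_j}$ are an orthonormal basis of $\Hc$.

\subsection{The residue at $s=0$}

\begin{lemm}\label{lem:res}
For compactly supported smooth $1$-forms $w,w'$, the function $\B_s(w,w')$ has at most a simple pole at $0$, and
\[
\Res_{s=0}\B_s(w,w')=-2\sum_j\int_{A_-}I_j\,\dd w\int_{A_+}I_j\,\dd w' .
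\]
\end{lemm}

\begin{proof}
We first build resonant states from closed forms, as in \cite{DZ,Ha}. View $c_j$ as a form on $M$, and set
\[
h_j=\iota_Xc_j,\qquad F_j^\pm=\int_0^\infty h_j\circ\varphi_{\mp t}\,\dd t,\qquad u_j=c_j-\dd F_j^+,\qquad u_j^*=c_j+\dd F_j^- .
\]
By (R4) and (R2), $F_j^\pm\in L^1$ and $\WF(F_j^\pm)\subset E_\pm^*$. Since $XF_j^\pm=\pm h_j$, the closed currents $u_j$ and $u_j^*$ are annihilated by $\iota_X$. Off $\Gamma_+$, the function $F_j^+$ is the integral of the closed form $c_j$ along a path which starts outside its support. So $\dd F_j^+=c_j$ there, and $\supp u_j\subset\Gamma_+$. Likewise $\supp u_j^*\subset\Gamma_-$. Thus $u_j$ is resonant and $u_j^*$ is coresonant.

We now compute $G_{jk}=\int_M\alpha\wedge u_j\wedge u_k^*$. The current $F_j^+\alpha\wedge u_k^*$ is well defined and supported in $S\Sigma$. Also $\dd\alpha\wedge u_k^*=0$, since this current has top degree and is annihilated by $\iota_X$. Stokes' formula gives $\int\alpha\wedge\dd F_j^+\wedge u_k^*=0$. Next, $\alpha\wedge c_j\wedge c_k=0$, because the three forms vanish on the fibres of $M$. Hence
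\[
G_{jk}=\int_M\alpha\wedge c_j\wedge\dd F_k^-=-\int_MF_k^-\,\dd\alpha\wedge c_j=-\int_Mh_jF_k^-\,\alpha\wedge\dd\alpha .
\]
The flip $(x,v)\mapsto(x,-v)$ preserves the Liouville measure, and sends $h_j$ to $-h_j$ and $F_k^-$ to $-F_k^+$. We may therefore replace $F_k^-$ with $\frac12(F_k^++F_k^-)$, which equals $\frac12I_k$ along each chord. By Santal\'o's formula,
\[
G_{jk}=-\tfrac12\langle I_j,I_k\rangle_{L^2(\mu)}=-\tfrac12\delta_{jk}.
\]
In particular the $u_j$ are linearly independent, and so are the $u_j^*$. By (R5), they are bases of the spaces of resonant and coresonant states. The relation $\Pi^2=\Pi$ in (R3) then forces
\[
\Pi v=-2\sum_ju_j\int_M\alpha\wedge v\wedge u_j^* .
\]
Finally, $u_j^*=\dd I_j$ in the flow box at $A_-$, and $u_j=-\dd I_j$ in the flow box at $A_+$. At $s=0$ this gives
\[
\int_M\alpha\wedge\tilde w\wedge u_j^*=\int_{A_-}I_j\,\dd w,\qquad\int_M\alpha\wedge u_j\wedge\tilde w'=\int_{A_+}I_j\,\dd w',
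\]
and the lemma follows from \eqref{eq:BR}.
\end{proof}

\subsection{Two integrations by parts}
Along a geodesic in the collar, the component of the velocity tangent to the level curves of $r$ vanishes either identically or nowhere. So on chords, the sign of $p$ on $A_\pm$ is $\epsilon_\pm$. We extend $\epsilon_\pm$ and $a_\pm$ to $D$ accordingly. Then
\begin{equation}\label{eq:miss}
a_-\epsilon_-=a_+\epsilon_+\neq\text{ undefined, on every geodesic which misses }\Sigma ,
\end{equation}
that is, $p$ does not vanish on such a geodesic and $a\sgn p$ takes the same value at both ends.

By strict convexity, there is $p_0<1$ such that the geodesics with $|p|\geq p_0$ at either end cross $\Sigma_\delta$ in finite time and miss $\Sigma$. Choose even functions $\chi_\pm\in C_c^\infty(-1,1)$ equal to $1$ on $[-p_0,p_0]$. Choose them so that $\chi_+(p)=1$ near the closure of $\sigma(D\cap\supp\chi_-(p))$. Define admissible currents
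\[
f_\pm=\tfrac12a\sgn(p)\chi_\pm(p),\qquad g_\pm=\tfrac12a\,\partial_p\bigl(|p|\chi_\pm(p)\bigr).
\]
They satisfy
\[
\dd f_\pm=a[\Lambda_\pm]+\rho_\pm,\qquad\dd(f_\pm\lambda)=g_\pm\omega,
\]
where $\rho_\pm$ is smooth and supported in $\{|p|\geq p_0\}$. On chords, $g_\pm=\frac12a_\pm\epsilon_\pm$. All these currents will be approximated by convolution in $p$.

\begin{lemm}\label{lem:ibp}
For $s$ near $0$,
\begin{equation}\label{eq:ibp}
e^{-2\delta s}\eta_a(s)=s\int_De^{-s\tau}g_-\,\sigma^*f_+\,\dd\mu+s^2\B_s(f_-\lambda,f_+\lambda).
\end{equation}
\end{lemm}

\begin{proof}
The compact set $\sigma(\supp\rho_-)$ does not meet $\Lambda_+$, and the compact set $\sigma^{-1}(\supp\rho_+)$ does not meet $\supp f_-$. Hence
\[
\B_s(\rho_-,a[\Lambda_+])=0,\qquad\B_s(f_-\lambda,\rho_+)=0.
\]
The current $a[\Lambda_+]$ is closed, and $\lambda\wedge[\Lambda_+]=0$. So \eqref{eq:stokes} with $k=0$ gives $\B_s(\dd f_-+sf_-\lambda,a[\Lambda_+])=0$. By Proposition \ref{prop:eta},
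\[
e^{-2\delta s}\eta_a(s)=-\B_s(\dd f_-,a[\Lambda_+])=s\B_s(f_-\lambda,a[\Lambda_+])=s\B_s(f_-\lambda,\dd f_+).
\]
Now \eqref{eq:stokes} with $k=1$ gives
\[
\B_s(f_-\lambda,\dd f_+)=\B_s(g_-\omega,f_+)+s\B_s(f_-\lambda,f_+\lambda).
\]
The functions $g_-$ and $f_+$ are bounded. By dominated convergence, $\B_s(g_-\omega,f_+)$ equals the integral in \eqref{eq:ibp} for $\Re s\gg1$. By (R4), that integral is holomorphic for $\Re s>-c$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Let $P_\Hc$ be the orthogonal projection onto $\Hc$. Reversing chords preserves $\mu$, and sends $I_j$ to $-I_j$ and $a_-\epsilon_-$ to $-a_+\epsilon_+$. Therefore
\[
\int_{A_\pm}I_j\,g_\pm\,\dd\mu=\tfrac12\langle I_j,a_\pm\epsilon_\pm\rangle=\tfrac12\langle I_j,\phi_a\rangle .
\]
Lemma \ref{lem:res} extends to $f_\pm\lambda$ by approximation, since $I_j\in L^1$ and the approximations of $g_\pm$ converge boundedly. So $\B_s(f_-\lambda,f_+\lambda)$ has at most a simple pole at $0$, with residue $-\frac12\|P_\Hc\phi_a\|^2$.

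We next evaluate the integral in \eqref{eq:ibp} at $s=0$. On $\supp g_-$ we have $\sigma^*f_+=\frac12a_+\epsilon_+$. Moreover
\[
\int_{A_-}g_-\,a_-\epsilon_-\,\dd\mu=\tfrac12\int a^2\,\partial_p(p\chi_-)\,\dd p\,\dd y=0 .
\]
Subtracting half of this and using \eqref{eq:miss}, we find
\[
\int_Dg_-\,\sigma^*f_+\,\dd\mu=\frac14\int_\Ch a_-\epsilon_-\,(a_+\epsilon_+-a_-\epsilon_-)\,\dd\mu=-\frac18\|a_+\epsilon_+-a_-\epsilon_-\|^2 ,
\]
where we used $\|a_\pm\epsilon_\pm\|^2=2\int_{\partial\Sigma}a^2$. Lemma \ref{lem:ibp} now yields $\eta_a(0)=0$ and
\begin{equation}\label{eq:flux}
-\eta_a'(0)=\frac18\|a_+\epsilon_+-a_-\epsilon_-\|^2+\frac12\|P_\Hc\phi_a\|^2 .
\end{equation}
By the parallelogram law, the first term on the right is $\int_{\partial\Sigma}a^2-\frac12\|\phi_a\|^2$. This proves \eqref{eq:main}.

It remains to see that the inequalities are strict. Take an orthogeodesic starting from a component on which $a\neq0$. By transversality, $p$ and $p\circ\sigma$ are local coordinates near it. So in any small neighbourhood, all four values of $(\epsilon_-,\epsilon_+)$ occur on sets of positive measure, while $a_\pm$ and the $I_c$ are constant. Hence $a_+\epsilon_+-a_-\epsilon_-\neq0$ in $L^2$ and $\phi_a\notin\Hc$. The two strict inequalities follow from \eqref{eq:flux} and \eqref{eq:main}. \qed

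\section{Optimality of the bounds}

We prove Theorem \ref{thm:sharp}. Here $n=2$, $a=1$ and $\phi=\phi_1$.

\subsection{Hyperbolic surfaces}
Following Bridgeman \cite{Br}, split $\Ch$ into the sets $\Ch_\gamma$ of chords homotopic to $\gamma\in\G$, with endpoints sliding along the boundary. A chord in $\Ch_\gamma$ joins two fixed boundary lines of the universal cover, at distance $\ell=\ell(\gamma)$ from each other. Let $x$ and $y$ be arc length on these lines, measured from the feet of $\gamma$ in the directions $\mathbf t$ and $-\mathbf t$ respectively. Then $\Ch_\gamma\simeq\R^2$, and the length $d(x,y)$ of the chord satisfies
\[
\cosh d=\cosh\ell\cosh x\cosh y-\sinh x\sinh y .
\]
We have $\epsilon_-=-\sgn d_x$, $\epsilon_+=-\sgn d_y$ and $\mu=-d_{xy}\,\dd x\,\dd y$. The map $(x,y)\mapsto(-x,-y)$ preserves $\mu$ and changes the sign of $\phi$. Each $I_c$ is constant on $\Ch_\gamma$, so $\phi\perp\Hc$.

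The set $W=\{d_x>0,\ d_y>0\}$ is given by
\[
x>0,\qquad\frac{\tanh x}{\cosh\ell}<\tanh y<\cosh\ell\,\tanh x .
\]
Let $U(x)=\min_yd(x,y)$, so that $\sinh U=\sinh\ell\cosh x$. Let $V(x)=\log(\cosh\ell\cosh x-\sinh x)$. This function attains its minimum $\log\sinh\ell$ at the point $x_1$ where $\tanh x_1=1/\cosh\ell$.

On the lower boundary of $W$ we have $d_x=U'(x)$. On the upper boundary we have $d_x=0$ if $x<x_1$. If $x>x_1$, the upper boundary is $y=\infty$, where $d_x=V'(x)$. Integrating first in $y$, we get
\begin{align*}
\mu(W)&=\lim_{x\to\infty}(U-V)-U(0)+V(x_1)\\
&=\log\frac{2\sinh\ell}{\cosh\ell-1}-\ell+\log\sinh\ell=2\log(1+e^{-\ell}).
\end{align*}
Since $\int_{\Ch_\gamma}\phi^2\,\dd\mu=2\mu(W)$, formula \eqref{eq:main} becomes
\begin{equation}\label{eq:hyp2}
\eta'(0)+\ell(\partial\Sigma)=2\sum_{\gamma\in\G}\log\bigl(1+e^{-\ell(\gamma)}\bigr).
\end{equation}
Together with \eqref{eq:bas}, this gives \eqref{eq:hyp}. The ratio of corresponding terms in \eqref{eq:hyp2} and \eqref{eq:bas} lies in $(0,1/2)$, and tends to $1/2$ as $\ell\to\infty$. In particular $1/2<q<1$.

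Now take the pair of pants whose three boundary curves have length $b$. As $b\to0$, the shortest orthogeodesic becomes arbitrarily long by the collar lemma, so $q\to1/2$. The six oriented seams satisfy $\cosh\ell=\cosh(b/2)/(\cosh(b/2)-1)$. As $b\to\infty$, they contribute $6\log(2\cosh(b/2)-1)=3b+o(1)$ to \eqref{eq:bas}, so the other orthogeodesics contribute $o(1)$. Then \eqref{eq:hyp2} is at most $12\log2+o(1)$, and $q\to1$.

\subsection{Surfaces with small derivative}
Let $Q_N\subset\mathbb H^2$ be a regular $N$-gon inscribed in a fixed circle, and let $\theta$ be its interior angle. Near a vertex the metric is $\dd\varrho^2+\sinh^2\varrho\,\dd\beta^2$, with $0\leq\beta\leq\theta$. Given a small $\eps>0$, fix $0<b<\tanh\eps$. Choose a smooth even function $h$ on $[-b,b]$ such that $h''>0$ and $h(t)=\sinh(t-b+\eps)$ near $t=b$. Then $h\geq\sinh\eps-b\cosh\eps>0$. The neck
\[
[-b,b]\times[0,\theta],\qquad\dd t^2+h(t)^2\dd\beta^2,
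\]
is negatively curved, and its sides $\beta=0$ and $\beta=\theta$ are geodesics.

Remove the sectors $\{\varrho<\eps\}$ from two copies of $Q_N$, and join corresponding corners by necks. The result $\Sigma_{N,\eps}$ is a smooth negatively curved sphere with $N$ holes and geodesic boundary.

The rotation of order $N$ is an orientation-preserving isometry which permutes the boundary components cyclically. It fixes $\phi$, and hence $P_\Hc\phi$. But it fixes no nonzero vector of $\Hc\simeq\R^N/\R(1,\dots,1)$. So $P_\Hc\phi=0$, and by \eqref{eq:flux}
\[
q(\Sigma_{N,\eps})=\frac{\mu(\epsilon_-\neq\epsilon_+)}{\mu(\Ch)} .
\]
As $\eps\to0$, the chords avoiding the necks exhaust almost all chords of the two polygons. Also $\ell(\partial\Sigma_{N,\eps})\to2\ell(\partial Q_N)$, so the measure of the other chords tends to $0$. Thus $q(\Sigma_{N,\eps})$ tends to the proportion $q_N$ of chords of $Q_N$ for which $\epsilon_-\neq\epsilon_+$.

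Finally, a geodesic which crosses the circle and misses its centre has the same nonzero tangential velocity at entry and at exit. For large $N$ it therefore defines a chord of $Q_N$ with $\epsilon_-=\epsilon_+$. By dominated convergence for the Liouville measure on the geodesics of $\mathbb H^2$, we get $q_N\to0$. Hence $\inf q=0$, and Theorem \ref{thm:sharp} is proved. \qed

\section{Poincar\'e series of hyperbolic $3$-manifolds}

We prove Theorem \ref{thm:dim}(ii). Let $S=\partial\Sigma$, and let $P$ be the orthogonal projection of $L^2(S)$ onto the locally constant functions. Attaching the funnels $[0,\infty)\times S$ with metric $\dd r^2+\cosh^2r\,g_S$, we obtain a complete hyperbolic manifold $Y$. Define symmetric operators $K(z)$ on the range of $P$ by
\[
\langle K(z)a,a\rangle=2\pi\sum_{\gamma\in\G}a_-(\gamma)a_+(\gamma)\frac{e^{-z\ell(\gamma)}}{\sinh\ell(\gamma)},\qquad\Re z\geq1 .
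\]
Then $K(1)=\mathbf B$, and for $\Re s\gg1$
\begin{equation}\label{eq:K}
\eta_a(s)=\frac1{4\pi}\bigl\langle(K(s-1)-K(s+1))a,a\bigr\rangle .
\end{equation}

\subsection{Dirichlet-to-Neumann maps}
Consider the equation $(\Delta+z^2-1)u=0$, where $\Delta\geq0$. Let $N_\Sigma(z):H^{1/2}(S)\to H^{-1/2}(S)$ be its Dirichlet-to-Neumann map on $\Sigma$. It is even in $z$, and holomorphic outside a discrete set which does not contain $\pm1$. Moreover $N_\Sigma(1)\geq0$, and $N_\Sigma(z)-N_\Sigma(1)$ is compact.

Let $N(z)$ be the map $u|_S\mapsto-\partial_ru|_S$ for decaying solutions in the funnels. We compute it by the classical separation of variables. On an eigenspace of $\Delta_S$ with eigenvalue $\frac14+\nu^2$, the function $v=u\cosh r$ solves
\[
-v''+\frac{1/4+\nu^2}{\cosh^2r}\,v+z^2v=0 .
\]
On locally constant functions $v=e^{-zr}$, so $N(z)=z$. On the other eigenspaces $v$ is the Ferrers function $\mathsf P^{-z}_{-1/2+i\nu}(\tanh r)$. Its Cauchy data at $r=0$ \cite[14.5.1, 14.5.2]{DLMF} give
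\begin{equation}\label{eq:N}
N(z)=2\prod_\pm\frac{\Gamma\bigl(\frac12(z+\frac32\pm i\nu)\bigr)}{\Gamma\bigl(\frac12(z+\frac12\pm i\nu)\bigr)} .
\end{equation}
On these eigenspaces $|\Re(i\nu)|\leq\frac12-c$ for some $c>0$, so $N(z)$ is holomorphic for $\Re z>-1-c$. By Stirling's formula, \eqref{eq:N} is asymptotic to $\nu$ as $\nu\to\infty$, locally uniformly in $z$. It is positive at $z=1$. Thus $N(1):H^{1/2}\to H^{-1/2}$ is coercive, and $N(z)-N(1)$ is compact.

Set $T(z)=N_\Sigma(z)+N(z)$. Then $T(1)$ is invertible. By analytic Fredholm theory, $T(z)^{-1}$ is meromorphic on the half-plane $\Re z>-1-c$ minus the poles of $N_\Sigma$. This is a connected open set containing $\pm1$.

Now compare $z=1$ with $z=-1$ in \eqref{eq:N}. By $\Gamma(x+1)=x\Gamma(x)$, the numerators differ by the factor $\frac14(\frac14+\nu^2)$, and so do the denominators. The two values therefore agree. On locally constant functions the values are $1$ and $-1$. Hence
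\begin{equation}\label{eq:T}
T(-1)=T(1)-2P .
\end{equation}

\subsection{Value at $s=0$}
Let $z$ be real and large. If $u\in H^1(Y)$ solves $(\Delta+z^2-1)u=a\,\delta_S$, then the jump condition across $S$ reads $T(z)(u|_S)=a$. We can also compute $u$ by summing the Green function $e^{-zd}/(4\pi\sinh d)$ of $\mathbb H^3$ over the planes which cover $S$.

On a plane at distance $\varrho$ from a given point, polar coordinates satisfy $\cosh d=\cosh\varrho\cosh t$. So the integral of the Green function over this plane is $e^{-z\varrho}/(2z\cosh\varrho)$. On a second plane at distance $\ell$ from the first, polar coordinates satisfy $\sinh\varrho=\sinh\ell\cosh t$. So the integral of the last expression over the second plane is $\pi e^{-z\ell}/(z^2\sinh\ell)$.

Ordered pairs of distinct planes have trivial stabilizer in $\pi_1(Y)$, and their orbits correspond to the elements of $\G$. Unfolding, we find
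\begin{equation}\label{eq:unfold}
PT(z)^{-1}P=\frac1{2z}+\frac{K(z)}{2z^2}
\end{equation}
on the range of $P$. This formula continues $K(z)$ meromorphically to the domain of $T(z)^{-1}$. Then \eqref{eq:K} remains valid near $s=0$.

Let $E=PT(1)^{-1}P$. By \eqref{eq:unfold}, $E=\frac12(1+\mathbf B)$, so $1-2E=-\mathbf B$ is invertible. By \eqref{eq:T}, it follows that $T(-1)$ is invertible and
\[
PT(-1)^{-1}P=(1-2E)^{-1}E=-\tfrac12-\tfrac12\mathbf B^{-1}.
\]
Comparing with \eqref{eq:unfold}, we see that $K$ is holomorphic at $-1$ and $K(-1)=-\mathbf B^{-1}$. So \eqref{eq:K} gives
\[
\eta_a(0)=-\frac1{4\pi}\langle(\mathbf B+\mathbf B^{-1})a,a\rangle .
\]
For $a=1$ we have $\mathbf B1=1$, and Gauss--Bonnet yields $\eta(0)=-\operatorname{area}(S)/2\pi=\chi(\partial\Sigma)$. \qed

\end{document}
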